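\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{recollect}[subsubsection]{Recollections}
\newtheorem{terminology}[subsubsection]{Terminology}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{obs}[subsubsection]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
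\newcommand{\Hh}{\widehat{H}}

\title{Equivariant Poincar\'e spaces with a single fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the compact Lie groups for which the single fixed point theorem of Atiyah--Bott and Conner--Floyd holds for equivariant Poincar\'e spaces: they are the elementary abelian $2$--groups and the products of a torus with an elementary abelian $p$--group, $p$ odd. In particular, the version for $C_{p^k}$ stated by Hilman--Kirstein--Kremer is false for $k\geq2$, and we give an explicit counterexample of dimension $8$. We then prove sharp replacements for it, valid for all products of a torus with an abelian $p$--group, $p$ odd. A single fixed point forces the dimension to be even and at least $8$. For $p\geq5$, all these dimensions occur whenever $C_{p^2}$ is a quotient of the group. In arbitrary dimension, the theorem holds under a condition on the dimensions of the fixed point components, or under a K--theoretic orientability condition.
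\end{abstract}

\tableofcontents

\section{Introduction}

Conner and Floyd conjectured in \cite{CF64} that a cyclic group of odd prime power order cannot act smoothly with exactly one fixed point on a closed oriented manifold of positive dimension. Proofs were found by Atiyah--Bott \cite{AB68} through index theory and by Conner--Floyd \cite{CF66} through bordism. Browder \cite{Bro87} and Ewing--Stong \cite{ES86} extended the result to abelian $p$--groups of odd order.

For a group of prime order, the result needs only Poincar\'e duality and Smith theory \cite{Bre73,CS72}. It is natural to ask for which other groups duality is enough. Hilman, Kirstein and Kremer \cite{HKK24} developed a theory of $G$--Poincar\'e spaces in which this question can be posed precisely, and their principal application concerns the following objects.

\begin{defn*}
Let $G$ be a compact Lie group. A \textit{single fixed point space of dimension $d$} for $G$ is a compact $G$--Poincar\'e space $X$ such that $X^G\simeq\ast$ and the underlying space $X^e$ is connected, $\Z$--orientable and of formal dimension $d>0$.
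\end{defn*}

Theorem H of \cite{HKK24} states that there are no such spaces for $G=C_{p^k}$ with $p$ odd. This statement turns out to be false for every $k\geq 2$, so it cannot be strengthened as it stands. The aim of this article is to find the range in which it does hold and, within that range, to extend it beyond cyclic groups.

\vspace{1mm}
\noindent\textbf{Notations and conventions:} A $G$--space is a presheaf of spaces on the orbit category. It is compact if it is a retract of a finite $G$--CW complex. Actions need not be effective. Dimension means formal dimension, and orientable without qualification means $\Z$--orientable. We write $\T$ for the circle group and $\lambda$ for the standard character of $\T$ and of its subgroups. Numbered references to \cite{HKK24} are to the arXiv version of May 2024.

\subsection*{Groups and dimensions}

Our first result settles the question for all compact Lie groups.

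\begin{alphThm}[\S\ref{sec:final}]\label{thm:A}
A compact Lie group $G$ admits no single fixed point space if and only if $G\cong C_2^{r}$, or $G\cong\T^n\times C_p^{r}$ for an odd prime $p$, where $n,r\geq0$.
\end{alphThm}

The decisive case is $G=C_{p^2}$. This group acts linearly on $\HP^2$ with three fixed points, and the tangent spheres at two of them are $G$--homotopy equivalent. Cutting out these two points and identifying the two boundary spheres leaves a $G$--Poincar\'e space with
\[X^e\simeq \HP^2\,\#\,(S^1\times S^7),\qquad X^{C_p}\simeq \ast\sqcup(S^1\times S^3),\qquad X^{G}\simeq\ast.\]
The details are in Theorem \ref{thm:example}, and Remark \ref{rmk:error} locates the step of \cite{HKK24} which fails. No example of smaller dimension exists, even if we allow all abelian $p$--groups and torus factors.

\begin{alphThm}[\S\ref{sec:final}]\label{thm:B}
Let $p$ be an odd prime and $G$ an abelian compact Lie group such that $\pi_0G$ is a $p$--group.
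\begin{enumerate}[label=(\arabic*)]
\item Every single fixed point space for $G$ has even dimension $d\geq8$.
\item Suppose that $\pi_0G$ is not elementary abelian. Then every positive multiple of $8$ is the dimension of such a space. If $p\geq5$, then so is every even $d\geq8$.
\end{enumerate}
\end{alphThm}

Thus, for $p\geq5$, the assertion of \cite[Thm.~H]{HKK24} holds for $C_{p^k}$ in dimension $d$ precisely when $k\leq1$, or $d$ is odd, or $d\leq6$. For $p=3$, we do not decide the even dimensions $d>8$ which are not divisible by $8$.

\subsection*{The single fixed point theorem in arbitrary dimension}

For a ring spectrum $E$, we call a $G$--Poincar\'e space \textit{$E$--orientable} if its dualising sheaf is $E$--orientable over the Borel construction, see Construction \ref{cons:gysin}. Write $E_n$ for Morava E--theory of height $n\geq1$ at $p$, so that $E_1=\KU_p$ is $p$--complete K--theory.

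\begin{alphThm}[\S\ref{sec:final}]\label{thm:C}
Let $p$ be an odd prime and $G$ an abelian compact Lie group such that $\pi_0G$ is a $p$--group. Let $X$ be a compact $G$--Poincar\'e space with $X^e$ connected, orientable and of positive dimension. Then $X^G\not\simeq\ast$ provided that one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item For each open subgroup $L\leq G$, the dimensions of the components of $X^L$ differ by at most $3$.
\item For each open subgroup $H\leq G$ with cyclic quotient, the $G/H$--space $X^H$ is $\KU_p$--orientable.
\item The $G$--space $X$ is $E_n$--orientable and $\pi_0G$ can be generated by $n$ elements.
\end{enumerate}
\end{alphThm}

At odd primes, oriented vector bundles are $E_n$--orientable. Hence (2) and (3) hold for closed oriented smooth $G$--manifolds, and either one recovers the theorems for odd $p$--groups quoted at the beginning. The example above shows that $3$ cannot be replaced by $4$ in (1). It also shows that in (2) and (3) it is not enough to ask for nonequivariant orientations, since each of its fixed point spaces is equivalent to a closed oriented smooth manifold.

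\subsection*{Relations to other work}

We rely on the foundations of \cite{HKK24}, which build on work of Costenoble--Waner, May--Sigurdsson and Cnossen. The results we use are listed in Recollections \ref{rec:facts}, and none of them depends on the faulty step. The theory has since been developed in \cite{HKK26,Kre26}. General gluing theorems for Poincar\'e pairs are the subject of \cite{BHKK25}; we prove the special case that we need directly.

The smooth counterpart of Theorem \ref{thm:A} is due to Ewing--Stong \cite{ES86}. The smooth actions in our proof are standard, see \cite{CF64,Bro87,ES86}, and the nonexistence statements for elementary abelian groups and for tori are classical consequences of localisation, see \cite{Bre73,CS72}.

Closest in method is the work of Hanke--Puppe \cite{HP06}. They combine Gysin maps with localisation in generalised cohomology, and use K--theory to treat cyclic actions on topological manifolds. Proposition \ref{prop:sensitive}, and hence Theorem \ref{thm:C}\,(3), is an adaptation of their argument. They also observe that an induction for $C_{p^2}$ in ordinary cohomology requires a lifting assumption on Euler classes which is not automatic. To our knowledge, the nonsmoothable examples, the classification that results from them, Theorem \ref{thm:B} and Theorem \ref{thm:C}\,(1) are new.

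\subsection*{Organisation of the paper}

In \S\ref{sec:prelim} we collect what we need about duality and localisation. The examples are built in \S\ref{sec:constructions}. In \S\ref{sec:obstructions} we prove the dimension bounds for cyclic groups and reduce the abelian case to the cyclic one. The three theorems are deduced in \S\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

We first list the properties of equivariant Poincar\'e spaces to be used. We then set up Gysin maps in Borel cohomology and derive a first obstruction to single fixed points.

\subsection{Equivariant Poincar\'e spaces}

\begin{recollect}\label{rec:facts}
For a local system $\xi$ of genuine $G$--spectra on a $G$--space $X$, write $X_!\xi$ and $X_*\xi$ for its colimit and limit. A \textit{Spivak datum} is a pair $(\xi,c)$ with $c\colon\sph\to X_!\xi$. It is \textit{Poincar\'e} if $\xi$ is invertible and $c\cap-\colon X_*(-)\to X_!(\xi\otimes-)$ is an equivalence. If such a datum exists, then $X$ is \textit{$G$--Poincar\'e} and $D_X=\xi$ is its \textit{dualising sheaf}. A nonequivariant Poincar\'e space has dimension $d$ at a point if the stalk of its dualising sheaf there is $\sph^{-d}$. The following are proved in \cite{HKK24}.
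\begin{enumerate}[label=(P\arabic*)]
\item Any two Poincar\'e Spivak data on $X$ are equivalent (Prop.~3.2.5). For the trivial group, the compact Poincar\'e spaces are Wall's Poincar\'e complexes (Ex.~3.2.15).
\item Equivariant Poincar\'e spaces are closed under finite products, summands, and restriction along group homomorphisms, including inflation (Cors.~3.3.15, 3.3.17 and Prop.~4.3.1).
\item If $X$ is $G$--Poincar\'e and $N\leq G$ is closed and normal, then $X^N$ is $G/N$--Poincar\'e. The dualising sheaf of its underlying space is $\Phi^ND_X$ (Thm.~4.2.9).
\item If $X$ is compact and $\xi$ is invertible, then $(\xi,c)$ is Poincar\'e as soon as $(\Phi^H\xi,\Phi^Hc)$ is a Poincar\'e Spivak datum on $X^H$ for every closed $H\leq G$ (Thm.~4.2.10).
\item On a closed smooth $G$--manifold $M$, the system $\sph^{-TM}$ with the Pontryagin--Thom collapse is a Poincar\'e Spivak datum (Prop.~4.4.2).
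\item If $G$ is a finite $p$--group with $p$ odd, $X$ is $G$--Poincar\'e and $X^e$ is orientable, then every $X^H$ is orientable (Prop.~5.1.13).
\end{enumerate}
The operations in (P2) and (P3) also preserve compactness.
\end{recollect}

\begin{recollect}[Smith theory]\label{rec:smith}
Let $G$ be a finite $p$--group and $X$ a compact $G$--space. Then $\dim H^*(X^G;\F_p)\leq\dim H^*(X^e;\F_p)$, and $X^G$ is nonempty if $X^e$ is $\F_p$--acyclic. Next, let $A\cong C_p^2$ and let $P$ be an invertible $A$--spectrum with $\Phi^KP\simeq\sph^{n(K)}$. Then \textit{Borel's formula} holds:
\[n(e)-n(A)=\sum_{K\leq A,\ |K|=p}\big(n(K)-n(A)\big).\]
For these facts, with a homology sphere in place of $P$, see \cite[Ch.~III]{tD87}. The formula for $P$ follows because $P$ is the desuspension of a generalised homotopy representation by a linear representation \cite{FLM01}.
\end{recollect}

\subsection{Gysin maps and localisation}

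Let $E$ be a complex oriented $\mathbb{E}_\infty$--ring and write $E_G^*(X)=E^*(X_{hG})$.

\begin{cons}[Orientations and Gysin maps]\label{cons:gysin}
Let $X$ be a compact $G$--Poincar\'e space. The underlying system of $D_X$ is a local system of spheres on $X_{hG}$. We say that $X$ is \textit{$E$--orientable} if, on each component of $X_{hG}$, the system of $E$--modules $E\otimes D_X$ is constant. If $X^e$ is orientable and $\pi_0G$ has odd order, then $X$ is $\HZ$--orientable. Indeed, the orientation character of $X_{hG}$ then vanishes on a subgroup of odd index.

If $X^e$ has pure dimension $d$, then an orientation and fibrewise duality for $X_{hG}\to BG$ give an isomorphism of left $E_G^*(X)$--modules
\[E_G^*(X)\cong\pi_{d-*}(E\otimes X_+)^{hG}.\]
The right side is covariant in $X$. So a map $f\colon Y\to X$ of $E$--oriented spaces has a Gysin map $f_\sharp\colon E_G^*(Y)\to E_G^{*+\dim X-\dim Y}(X)$. Gysin maps are functorial, commute with restriction to subgroups, and satisfy $f_\sharp(f^*\alpha\cdot\beta)=\alpha\cdot f_\sharp\beta$. We write $\int_X$ for the Gysin map of $X\to\ast$.
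\end{cons}

\begin{recollect}[Localisation]\label{rec:localisation}
Let $G$ be abelian, $N\leq G$ closed, and $S_N\subseteq E^*(BG)$ the multiplicative set generated by the Euler classes of the characters which are nontrivial on $N$. For compact $X$, the map $X^N\to X$ induces isomorphisms on $S_N^{-1}E_G^*(-)$ and on $S_N^{-1}\pi_*(E\otimes(-)_+)^{hG}$. To see this, it suffices to check that both theories vanish on $G/H$ when $N\not\leq H$. Both are modules over $E^*(BH)$, and some character is trivial on $H$ but not on $N$.
\end{recollect}

Following \cite{HP06}, we call $E$ \textit{$G$--sensitive} if $0\notin S_G$.

\begin{prop}\label{prop:sensitive}
If $G$ is abelian and $E$ is $G$--sensitive, then no single fixed point space for $G$ is $E$--orientable.
\end{prop}
\begin{proof}
Suppose that $X$ is an $E$--oriented one, of dimension $d$ and with fixed point $o\colon\ast\to X$. Put $\delta=o_\sharp(1)$ and $\varepsilon=o^*\delta\in E^d(BG)$. Then $o^*(\delta-\varepsilon\cdot1)=0$, so localisation gives $s\in S_G$ with $s(\delta-\varepsilon\cdot 1)=0$. As $\int_X\delta=1$, integrating yields
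\[s\cdot\Big(1-\varepsilon\int_X1\Big)=0.\]
The restriction of $\varepsilon$ to the trivial group is, up to a unit, the $E$--linearisation of the composite $\sph^{-d}\simeq(D_{X^e})_o\to X^e_!D_{X^e}\simeq X^e_*\sph\to\sph$. This composite is null because $d>0$. Hence $1-\varepsilon\int_X1\in E^0(BG)$ restricts to $1$ at the base point, and so it is a unit. Thus $s=0$, a contradiction.
\end{proof}

\begin{example}\label{ex:sensitive}
The cohomology rings of the classifying spaces show that $\mathrm{H}\F_2$ is $C_2^r$--sensitive and that $\HZ$ is $\T$--sensitive and $C_p$--sensitive.

Now let $G=\T^m\times\prod_{i=1}^rC_{p^{k_i}}$ with $r\leq n$. Then $E_n$ is $G$--sensitive. Indeed, by \cite[\S5]{HKR00},
\[E_n^0(BG)=E_n^0[[x_1,\dots,x_{r+m}]]\big/\big([p^{k_i}](x_i):i\leq r\big).\]
Specialise the universal deformation to a formal group of height $n$ over the Witt vectors. Over the integers $\mathcal O$ of a large enough finite extension of their fraction field, its group of points contains $(\Z/p^{k})^n$ for $k=\max k_i$. By the logarithm it also contains $\Z_p$, and hence $\Z^m$. So the character group of $G$ embeds in this group of points. The embedding defines a ring map $E_n^0(BG)\to\mathcal O$ to a domain, under which the Euler class of each nontrivial character is nonzero.
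\end{example}

\section{Single fixed points: constructions}\label{sec:constructions}

Throughout this section $G$ is finite. Our examples are made from smooth $G$--manifolds by identifying boundary components along $G$--homotopy equivalences. We justify this operation in \S\ref{sec:gluing}, apply it in dimension $8$ in \S\ref{sec:eight}, and reach higher dimensions in \S\ref{sec:higher}.

\subsection{Gluing along homotopy equivalences}\label{sec:gluing}

\begin{prop}[Gluing]\label{prop:gluing}
Let $M$ be a compact smooth $G$--manifold with $\partial M=A\sqcup B$, and let $f\colon A\to B$ be a $G$--homotopy equivalence. Then $X=M/(a\sim f(a))$ is a compact $G$--Poincar\'e space. If $M$ is oriented and $f$ reverses the boundary orientations, then $X^e$ is orientable.
\end{prop}
\begin{proof}
The space $X$ is the homotopy pushout of $M\leftarrow A\sqcup B\xrightarrow{(f,\mathrm{id})}B$, so it is compact. Let $\xi=\sph^{-TM}$ and let
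\[c_M\colon\sph\longrightarrow M_!\xi/(\partial M)_!\xi\]
be the Pontryagin--Thom collapse of a neat embedding of $M$. Its boundary has two components $c_A\colon\sph\to A_!\Sigma\xi$ and $c_B\colon\sph\to B_!\Sigma\xi$, which up to sign are the collapse maps of $A$ and $B$. By (P5), the Spivak data $(\Sigma\xi|_A,c_A)$ and $(\Sigma\xi|_B,-c_B)$ are Poincar\'e. Since $f$ is an equivalence, (P1) provides an equivalence $\varphi\colon\xi|_A\simeq f^*(\xi|_B)$ with $(f,\varphi)_*c_A=-c_B$.

Gluing along $\varphi$ gives an invertible local system $\xi'$ on $X$ and a cofibre sequence
\[X_!\xi'\longrightarrow M_!\xi/(\partial M)_!\xi\longrightarrow\Sigma B_!\xi.\]
The second map sends $c_M$ to $(f,\varphi)_*c_A+c_B=0$. Choose a lift $c\colon\sph\to X_!\xi'$ of $c_M$.

We check the criterion (P4). Fix $H\leq G$ and put $N=X^H$ and $\eta=\Phi^H\xi'$. The space $N$ is equivalent to the union of two Poincar\'e pairs along their common boundary, namely the manifold $M^H$ and the mapping cylinder of $f^H$. So it is a Poincar\'e complex by Wall's sum theorem \cite[Thm.~2.1]{Wal67}. Let $(D_N,c_N)$ be its Poincar\'e Spivak datum. Duality gives $N_!\eta\simeq N_*(D_N^{-1}\otimes\eta)$, so there is a map $\psi\colon D_N\to\eta$ with $\Phi^Hc\simeq N_!(\psi)\circ c_N$. We must show that $\psi$ is an equivalence.

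Each component of $N$ contains an interior point $y$ of $M^H$. Collapsing onto a small $m$--disc neighbourhood of $y$ gives a natural transformation $N_!(-)\to\Sigma^m(-)_y$, and hence a composite
\[\sph\longrightarrow\Sigma^m(D_N)_y\xrightarrow{\ \Sigma^m\psi_y\ }\Sigma^m\eta_y.\]
This composite is the local degree at $y$ of $\Phi^Hc_M$, which is the collapse map of $M^H$. It is therefore an equivalence. As $(D_N)_y$ is a sphere, $\psi_y$ is an equivalence too. Thus $X$ is $G$--Poincar\'e.

Finally, if $f$ reverses orientations, then $[M,\partial M]\in H_{\dim M}(X^e,B;\Z)$ has boundary $f_*[A]+[B]=0$. So each component of $X^e$ has nonzero integral homology in its formal dimension, and is orientable.
\end{proof}

\subsection{An example in dimension eight}\label{sec:eight}

Let $p$ be any prime, $k\geq2$ and $q=p^{k-1}$. Let $G=C_{p^k}\leq\T$, with generator $\zeta=e^{2\pi i/p^k}$. The construction rests on the congruence $q^2\equiv0\pmod{p^k}$.

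\begin{cons}\label{cons:HP}
View $\HP^2$ as the space of right lines in $\mathbb H^3$, and let $z\in\T$ act by
\[z\cdot[h_0:h_1:h_2]=[h_0:z^qh_1:zh_2].\]
The quaternions $1,\zeta^q,\zeta$ have distinct real parts, so no two are conjugate. Hence $G$ has exactly three fixed points: $a=[1:0:0]$, $b=[0:1:0]$ and $o=[0:0:1]$. In the charts $[1:s:t]$ at $a$ and $[s:1:t]$ at $b$, the action is given by the following representations on $\mathbb H^2$:
\[V\colon\ \zeta(s,t)=(\zeta^qs,\ \zeta t),\qquad\qquad W\colon\ \zeta(s,t)=(s\zeta^{-q},\ \zeta t\zeta^{-q}).\]
The transition map is $(s,t)\mapsto(s^{-1},ts^{-1})$. Its derivative at $(1,0)$ is $(\sigma,\tau)\mapsto(-\sigma,\tau)$, which has determinant $+1$. So we may orient $\HP^2$ in such a way that both charts carry the standard orientation of $\mathbb H^2$.
\end{cons}

\begin{lem}\label{lem:spheres}
There is a $G$--homotopy equivalence $f\colon S(V)\to S(W)$ of degree $-1$.
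\end{lem}
\begin{proof}
Each sphere is the join of the $3$--spheres in the coordinates $s$ and $t$. In the first coordinate, $s\mapsto\bar s$ is an equivariant diffeomorphism of degree $-1$.

In the second coordinate, write $t=v+wj$ with $v,w\in\mathbb C$. Then $\zeta t=\zeta v+\zeta wj$ and $\zeta t\zeta^{-q}=\zeta^{1-q}v+\zeta^{1+q}wj$. The two $3$--spheres are therefore $S(\lambda\oplus\lambda)$ and $S(\lambda^{1-q}\oplus\lambda^{1+q})$, and $G$ acts freely on both. The join of the power maps of circles with exponents $1-q$ and $1+q$ is a $G$--map between them of degree $1-q^2\equiv1\pmod{p^k}$. As in the homotopy classification of lens spaces, altering this map on a free orbit of small discs changes its degree by any desired multiple of $p^k$. We obtain a $G$--map $g$ of degree $1$, which is a $G$--homotopy equivalence because both actions are free. Let $f$ be the join of $s\mapsto\bar s$ with $g$.
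\end{proof}

\begin{thm}\label{thm:example}
For every prime $p$ and every $k\geq2$, the group $G=C_{p^k}$ admits a single fixed point space $X$ of dimension $8$. It satisfies $X^e\simeq\HP^2\#(S^1\times S^7)$, and $X^H\simeq\ast\sqcup(S^1\times S^3)$ for $e<H<G$.
\end{thm}
\begin{proof}
Remove small invariant open discs around $a$ and $b$ from $\HP^2$, and identify the two boundary spheres by $f$. By Construction \ref{cons:HP} and Lemma \ref{lem:spheres}, the map $f$ reverses the boundary orientations. By Proposition \ref{prop:gluing}, the result $X$ is a compact $G$--Poincar\'e space with $X^e$ connected and orientable of dimension $8$. Its only fixed point is $o$.

Nonequivariantly, $f$ is homotopic to a reflection, which gives the description of $X^e$. For $e<H<G$ we have $(\HP^2)^H=\{o\}\sqcup\HP^1$, where $\HP^1=S^4$ contains $a$ and $b$. Since $f^H$ is $s\mapsto\bar s$, the gluing turns this sphere into $S^1\times S^3$.
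\end{proof}

\begin{rmk}\label{rmk:error}
For odd $p$, this contradicts \cite[Thm.~H]{HKK24}, which is Theorem 5.2.2 there. Step (2) of its proof uses \cite[Lem.~5.2.8]{HKK24}. That lemma asserts that $p^{k-1}$ annihilates $\pi_*(Y_+\otimes\HZ)^{tG}$ for each compact $G$--space $Y$ without fixed points. It fails for $Y=S(\lambda^q\oplus\lambda^q)$. Indeed, the Euler class of $\lambda^q\oplus\lambda^q$ is $q^2$ times a generator of $H^4(BG;\Z)$, hence zero. So the map
\[\pi_0(Y_+\otimes\HZ)^{tG}\longrightarrow\pi_0\HZ^{tG}=\Z/p^k\]
is surjective. The proof of the lemma takes $\HZ^{tC_{p^l}}\to(\HZ/p^{k-1})^{tC_{p^l}}$ to be an equivalence for $l<k$. When $l>0$, however, the target has nonzero odd homotopy groups and the source does not. The case $k=1$ is unaffected.
\end{rmk}

\subsection{Higher dimensions}\label{sec:higher}

We keep the notation of \S\ref{sec:eight} and assume that $p\geq5$. Write $\Omega_*$ for oriented bordism. Let $J_*\leq\Omega_*(BG)$ be the subgroup of differences $[A]-[B]$ for which there is an orientation--preserving homotopy equivalence $A\to B$ over $BG$.

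\begin{lem}\label{lem:bordism}
Let $N$ be a closed oriented manifold of dimension $8$, $10$ or $12$. Let $U$ be a sum of one, two or three faithful characters of $G$, and put $L=S(U)/G$. Then $[N\times L]\in J_*$.
\end{lem}
\begin{proof}
The manifold $L$ has dimension $1$, $3$ or $5$, and its Stiefel--Whitney numbers vanish, so it bounds. Thus $[L]$ lies in the reduced bordism of $BG$, which is $p$--power torsion. It therefore suffices to treat classes $[N]$ which span $\Omega_*\otimes\Z_{(p)}$ in the given degrees.

This ring is polynomial on generators of degrees $4i$, $i\geq1$. By Milnor's criterion \cite[Ch.~IX]{Sto68}, a class of degree $4i$ may be taken as a generator if its Pontryagin number $s_i$ has $p$--adic valuation $1$ when $2i+1$ is a power of $p$, and valuation $0$ otherwise.

Let $\ell$ be a primitive root modulo $p^2$ and $\gamma$ the Hopf bundle on $\CP^{2i}$. By \cite[Thm.~1.3]{Ada63}, the virtual bundle $\ell^m(\gamma^{\otimes\ell}-\gamma)$ is stably fibre homotopy trivial for some $m$. It thus determines a degree one normal map $N_i'\to\CP^{2i}$. The class $y_i=[N'_i]-[\CP^{2i}]$ satisfies
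\[s_i(y_i)=\pm\ell^m(\ell^{2i}-1).\]
For $i\leq3$ and $p\geq5$, this number has valuation $1$ if $2i+1=p$ and valuation $0$ otherwise. So $y_1,y_2,y_3$ are polynomial generators. Each monomial of positive degree in them has the form $y_i\cdot[P]$, where $P$ can be chosen simply connected. Hence we may assume that $[N]=[N']-[N'']$ for a degree one normal map $N'\to N''$ with simply connected target.

If $\dim L\geq3$, then $N'\times L\to N''\times L$ is a degree one normal map of odd dimension greater than $5$ whose target has fundamental group $G$. Since $L^h_{\mathrm{odd}}(\Z[G])=0$ for groups of odd order \cite{Bak75}, it is normally bordant to a homotopy equivalence \cite{Wal70}. Thus $[N'\times L]-[N''\times L]\in J_*$.

If $L=S^1$, first do surgery on a circle in $N''\times S^1$ representing $p^k\in\Z=\pi_1(N''\times S^1)$. The map to $BG$ extends over the trace. So does the normal invariant, because the classifying space for normal invariants is simply connected. By transversality, our normal map is then bordant over $BG$ to one whose target has fundamental group $G$. The previous argument now applies.
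\end{proof}

\begin{thm}\label{thm:higher}
For $p\geq5$ and $k\geq2$, the group $C_{p^k}$ admits a single fixed point space of each even dimension $d\geq8$.
\end{thm}
\begin{proof}
Products of single fixed point spaces are again such. So it suffices to treat $d=8+2j$ for $j=1,2,3$.

We use a construction of Conner--Floyd. For a closed oriented $\T$--manifold $M$, let $\Gamma M$ be the quotient of $M\times S^3$ by $(m,v,w)\sim(zm,zv,zw)$ for $z\in\T$, with the action $z[m,v,w]=[m,z^{-1}v,w]$. This is a closed orientable $\T$--manifold. Its open subsets $\{v\neq0\}$ and $\{w\neq0\}$ are $M\times\lambda$ and $|M|\times\lambda^{-1}$, where $|M|$ denotes $M$ with the trivial action.

Consequently, $\Gamma^j\HP^2$ contains $\HP^2\times\lambda^{\oplus j}$ as an open subset. Its $G$--fixed set consists of the points $a,b,o$ in this subset, together with the manifolds $N_i=|\Gamma^i\HP^2|$ for $0\leq i<j$. Here $N_i$ has dimension $8+2i$ and trivial normal bundle with fibre $U_i=\lambda^{-1}\oplus\lambda^{\oplus(j-1-i)}$.

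Remove tubular neighbourhoods of all fixed components other than $o$. The boundary of what remains is
\[S(V\oplus\lambda^{\oplus j})\ \sqcup\ S(W\oplus\lambda^{\oplus j})\ \sqcup\ \coprod_{i<j}N_i\times S(U_i).\]
The join of $f$ with the identity is an orientation--reversing $G$--homotopy equivalence between the first two terms. By Lemma \ref{lem:bordism}, attaching a free oriented $G$--bordism replaces the last term by $A'\sqcup B'$, with an orientation--reversing $G$--homotopy equivalence $A'\to B'$. Now apply Proposition \ref{prop:gluing} and keep the component containing $o$.
\end{proof}

\section{Single fixed points: obstructions}\label{sec:obstructions}

Fix an odd prime $p$. For a cyclic $p$--group, we express $\int_X1=0$ as a sum of local terms, one of which is a unit. We then show that in low dimensions all the others are divisible by $p$. Finally, we reduce abelian groups to cyclic ones.

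In \S\ref{sec:formula} and \S\ref{sec:low}, we let $G=C_{p^k}$ with $k\geq1$ and write $C\leq G$ for the subgroup of order $p$. Cohomology has coefficients in $R=\Z_{(p)}$ unless stated otherwise. Let $x\in H^2(BG)$ be the Euler class of $\lambda$ and put $\Hh_G^*(Y)=H_G^*(Y)[x^{-1}]$. Then $\Hh^*_G(\ast)=(\Z/p^k)[x^{\pm1}]$, and on this ring restriction to $C$ is reduction modulo $p$.

\subsection{The localisation formula}\label{sec:formula}

The next two lemmas are versions of classical results of Bredon \cite{Bre73}. It will matter that the classes $e_\alpha$ below exist before $x$ is inverted.

\begin{lem}\label{lem:formula}
Let $X$ be a compact $G$--Poincar\'e space with $X^e$ connected and orientable of dimension $d$. Decompose $X^C=\coprod_\alpha F_\alpha$ into $G$--orbits of components, with dimensions $d_\alpha$ and maps $i_\alpha\colon F_\alpha\to X$. Then each $d-d_\alpha$ is even and nonnegative, the class
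\[e_\alpha=i_\alpha^*(i_\alpha)_\sharp(1)\in H_G^{d-d_\alpha}(F_\alpha)\]
is invertible in $\Hh_G^*(F_\alpha)$, and for all $\omega\in\Hh_G^*(X)$ we have
\[\int_X\omega=\sum_\alpha\int_{F_\alpha}i_\alpha^*\omega\cdot e_\alpha^{-1}.\]
\end{lem}
\begin{proof}
The $F_\alpha$ are orientable $G$--Poincar\'e spaces by (P2), (P3) and (P6), so the Gysin maps exist. By Recollections \ref{rec:localisation}, both maps in
\[\bigoplus_\alpha\Hh_G^*(F_\alpha)\xrightarrow{\ i_\sharp\ }\Hh_G^*(X)\xrightarrow{\ i^*\ }\prod_\alpha\Hh_G^*(F_\alpha)\]
are bijective. The composite is linear over $\Hh_G^*(X)\cong\prod_\alpha\Hh_G^*(F_\alpha)$. It is therefore diagonal, and its entries $e_\alpha$ are units. It follows that $\sum_\alpha(i_\alpha)_\sharp(e_\alpha^{-1})=1$. Multiplying by $\omega$ and integrating gives the formula.

A point of $F_\alpha$ gives a map $BC\to(F_\alpha)_{hG}$. Along it, $e_\alpha$ restricts to a class in $H^{d-d_\alpha}(BC)$ which is invertible in $\F_p[x^{\pm1}]$. Its degree is thus even and nonnegative.
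\end{proof}

\begin{lem}\label{lem:codimzero}
In the situation of Lemma \ref{lem:formula}, suppose that $X^C$ has a component $F$ of dimension $d$. Then $X^C=F$, and $F\to X^e$ is an $R$--homology equivalence.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:formula} to the group $C$. The class $e_F\in H^0_C(F)=R$ is the degree of $F\to X^e$, so this degree is prime to $p$. Hence $H^*(X^e;\F_p)\to H^*(F;\F_p)$ is injective. By the inequality in Recollections \ref{rec:smith}, it is bijective and $X^C$ has no other component. The claim follows since all homology groups are finitely generated.
\end{proof}

\begin{obs}[Removing the generic stabiliser]\label{obs:generic}
Let $Y$ be a compact $G$--Poincar\'e space with $Y^e$ connected and orientable of dimension $m$, and with $Y^G=\varnothing$. Apply Lemmas \ref{lem:formula} and \ref{lem:codimzero} repeatedly along the chain of subgroups of $G$. The process must stop before it reaches $G$. So there is a proper subgroup $K<G$ such that:
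\begin{enumerate}[label=(\alph*)]
\item the map $Y^K\to Y^e$ is an $R$--homology equivalence;
\item the fixed points in $Y^K$ of the subgroup of order $p$ of $G/K$ have only components of dimension at most $m-2$.
\end{enumerate}
In particular, $H_G^*(Y)\cong H_G^*(Y^K)$.
\end{obs}

\subsection{Fixed point free spaces of low dimension}\label{sec:low}

\begin{terminology}
We call a $G$--space $Y$ \textit{negligible} if $p^{k-1}x$ vanishes in $H_G^2(Y)$. In that case $p^{k-1}$ annihilates $\Hh_G^*(Y)$. So if $Y$ is also an oriented $G$--Poincar\'e space, then every value of $\int_Y\colon\Hh_G^*(Y)\to(\Z/p^k)[x^{\pm1}]$ is divisible by $p$.

If no component of $Y^e$ is $G$--invariant, then $Y_{hG}\to BG$ lifts to the classifying space of the subgroup of index $p$. Such a $Y$ is therefore negligible.
\end{terminology}

Remark \ref{rmk:error} exhibits a $3$--sphere without fixed points which is not negligible. Surfaces behave better.

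\begin{lem}\label{lem:surfaces}
Let $Y$ be a compact $G$--Poincar\'e space with $Y^G=\varnothing$. If $Y^e$ is orientable and its components have dimension $0$ or $2$, then $Y$ is negligible.
\end{lem}
\begin{proof}
We may treat each orbit of components separately, and so we may assume that $Y^e$ is connected. A connected orientable Poincar\'e space of dimension $0$ is acyclic. By Smith theory, $Y^e$ must therefore have dimension $2$.

The class $p^{k-1}x$ generates the subgroup of order $p$ in $H^2(BG)$, and this subgroup is inflated from any nontrivial quotient of $G$. By Observation \ref{obs:generic}, we may thus replace $(G,Y)$ by $(G/K,Y^K)$. All components of $Y^C$ now have dimension $0$. They are acyclic, so by Smith theory none of them is $G$--invariant.

Write $p^{k-1}x=\beta u$, where $u\in H^1(BG;\F_p)$ and $\beta$ is the Bockstein for $R\xrightarrow{p}R\to\F_p$. The class $u$ vanishes on the subgroup of index $p$, and hence on $(Y^C)_{hG}$. Its pullback to $Y_{hG}$ therefore lifts to $H_G^1(Y,Y^C;\F_p)$. So the pullback of $p^{k-1}x$ comes from a $p$--torsion element of $H_G^2(Y,Y^C)$. It remains to show that this group is torsion free.

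The relative chains of $(Y^e,Y^C)$ form a perfect complex of $R[G]$--modules. Indeed, this holds for orbits, and $Y$ is compact. Represent the relative cochains by a bounded complex $P^*$ of finitely generated projective $R[G]$--modules. The norm identifies its coinvariants with its invariants, so
\[H_G^*(Y,Y^C)\cong H^*(R\otimes_{R[G]}P^*).\]
As the components of $Y^C$ are acyclic, $H^i(P^*)=0$ for $i>2$, and $H^2(P^*)=H^2(Y^e)=R$ with the trivial action. Right exactness of the tensor product gives $H_G^2(Y,Y^C)\cong R$.
\end{proof}

\begin{lem}\label{lem:four}
Let $Y$ be a compact $G$--Poincar\'e space with $Y^G=\varnothing$ and with $Y^e$ connected and orientable of dimension $4$. If $c\in H^2(Y^e)$ is the restriction of a class $t\in H_G^2(Y)$, then $\langle c^2,[Y^e]\rangle$ is divisible by $p$.
\end{lem}
\begin{proof}
Take $K$ as in Observation \ref{obs:generic}. The map $(Y^K)_{hG}\to(Y^K)_{h(G/K)}$ has fibre $BK$, and $H^1(BK)=0$. So the sequence
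\[H^2_{G/K}(Y^K)\longrightarrow H_G^2(Y^K)\longrightarrow H^2(BK)\]
is exact. The last group is generated by $x$. After subtracting a multiple of $x$ from $t$, which does not change $c$, the restriction of $t$ to $Y^K$ comes from $H^2_{G/K}(Y^K)$. The degree of $Y^K\to Y^e$ is prime to $p$, so we may replace $(G,Y)$ by $(G/K,Y^K)$.

Now all components of $Y^C$ have dimension $0$ or $2$. By Lemma \ref{lem:formula}, the image of $\langle c^2,[Y^e]\rangle=\int_Yt^2$ in $\Z/p^k$ is a sum of integrals over the $F_\alpha$. Each of these is divisible by $p$ by Lemma \ref{lem:surfaces}.
\end{proof}

\begin{prop}[The cyclic case]\label{prop:cyclic}
Let $X$ be a single fixed point space of dimension $d$ for $G=C_{p^k}$. Suppose that the component $F_0$ of $X^C$ containing the fixed point has dimension $0$. Then $X^C$ has a component of dimension at least $4$, and $d\geq8$.
\end{prop}
\begin{proof}
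By Lemma \ref{lem:formula}, the numbers $d$ and $d_\alpha$ are even. Since $H^{-d}(BG)=0$, we have
\begin{equation}\label{eq:sum}
0=\int_X1=\int_{F_0}e_0^{-1}+\sum_{\alpha\neq0}\int_{F_\alpha}e_\alpha^{-1}.
\end{equation}
The space $F_0$ is acyclic, so the first term on the right is a unit. For $\alpha\neq0$ we have $F_\alpha^G=\varnothing$. By Lemma \ref{lem:surfaces}, the terms with $\alpha\neq0$ and $d_\alpha\leq2$ are divisible by $p$. Hence some $d_\alpha$ is at least $4$. As $X^C$ is then disconnected, Lemma \ref{lem:codimzero} gives $d_\alpha\leq d-2$ for all $\alpha$. So $d\geq6$.

Suppose that $d=6$, and let $F=F_\alpha$ have dimension $4$. We show that its term is divisible by $p$ as well, which contradicts \eqref{eq:sum}. If $F$ is disconnected, then it is negligible. If $F$ is connected, we compute modulo $p$ by restricting to $C$, which acts trivially on $F$. The class $e_\alpha\in H_G^2(F)$ restricts to
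\[c+rx\in H^2(F)\oplus H^2(BC)=H^2(F\times BC),\]
where $r\in\F_p^\times$ because $e_\alpha$ becomes invertible. Therefore
\[\int_Fe_\alpha^{-1}\equiv\int_F\sum_{i\geq0}(-c)^i(rx)^{-i-1}=\langle c^2,[F]\rangle\,(rx)^{-3}\pmod p.\]
This vanishes by Lemma \ref{lem:four}, applied with $t=e_\alpha$.
\end{proof}

\subsection{Reduction to cyclic groups}

Now let $G$ be an abelian compact Lie group. Recall that a closed subgroup $H$ is \textit{$p$--toral} if $\pi_0H$ is a $p$--group.

\begin{obs}\label{obs:chains}
Let $X$ be a compact $G$--space. Let $H_1\leq H_2\leq\cdots$ be closed subgroups, and let $H_\infty$ be the closure of their union. Then $X^{H_\infty}\to X^{H_i}$ is an equivalence for large $i$. This holds for a finite $G$--CW complex, which has finitely many isotropy groups, and it passes to retracts.
\end{obs}

\begin{lem}\label{lem:ptoral}
Let $X$ be a compact $G$--Poincar\'e space with $X^e$ connected and orientable of dimension $d$, and let $H\leq G$ be $p$--toral. Then each component of $X^H$ is orientable, and its dimension is at most $d$ and congruent to $d$ modulo $2$.
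\end{lem}
\begin{proof}
The $p$--power torsion is dense in $H$. By Observation \ref{obs:chains}, we may thus assume that $H$ is a finite $p$--group. Orientability is then (P6). For the dimensions, apply Lemma \ref{lem:formula} to a subgroup $C\leq H$ of order $p$, and apply induction on $|H|$ to the $H/C$--invariant components of $X^C$.
\end{proof}

\begin{prop}\label{prop:reduction}
Suppose that $G$ is $p$--toral and that $X$ is a single fixed point space of dimension $d$ for $G$, with fixed point $o$. Then there is an open subgroup $H$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The quotient $G/H$ is a nontrivial cyclic $p$--group.
\item The component $Z$ of $X^H$ containing $o$ is a single fixed point space for $G/H$ of dimension at most $d$.
\item If $C\leq G/H$ has order $p$, then $o$ lies in a component of $Z^C$ of dimension $0$.
\end{enumerate}
\end{prop}
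\begin{proof}
Write $n(H)$ for the dimension of $X^H$ at $o$. Consider the $p$--toral subgroups $H$ with $n(H)>0$, of which the trivial group is one. This collection has a maximal element. If not, a member of the largest possible dimension would begin an infinite strictly ascending chain. The closure of the union would be $p$--toral and of larger dimension, and it would belong to the collection by Observation \ref{obs:chains}.

Let $H$ be maximal and put $Q=G/H$. Since $n(G)=0$, the group $Q$ is nontrivial. Property (b) follows from (P2), (P3) and Lemma \ref{lem:ptoral}. By maximality, $Z^K$ has dimension $0$ at $o$ for each nontrivial finite $p$--subgroup $K\leq Q$. This gives (c).

If $Q$ contained a subgroup $A\cong C_p^2$, then Borel's formula for the invertible $A$--spectrum $(D_Z)_o^{-1}$ would give $\dim Z=0$. Hence the $p$--toral abelian group $Q$ is either $\T$ or a finite cyclic $p$--group. The first case is excluded by Proposition \ref{prop:sensitive} with $E=\HZ$.
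\end{proof}

\section{The classification and the sharp bounds}\label{sec:final}

We now combine the constructions of \S\ref{sec:constructions} with the obstructions of \S\ref{sec:obstructions}. By (P2), a single fixed point space for a quotient of $G$ inflates to one for $G$ of the same dimension.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Every $G$--Poincar\'e space is $\mathrm{H}\F_2$--orientable. So $C_2^r$ has no single fixed point space, by Proposition \ref{prop:sensitive} and Example \ref{ex:sensitive}. If $\T^n\times C_p^r$ had one with $p$ odd, then Proposition \ref{prop:reduction} would give one for $C_p$. This is ruled out by Proposition \ref{prop:sensitive} with $E=\HZ$.

Any other compact Lie group $G$ falls under one of the following four cases. In the first three, a smooth action gives the required space by (P5).
\begin{enumerate}[label=(\roman*)]
\item $G$ is nonabelian. It then has an irreducible complex representation $U$ of dimension at least $2$. The projective space $\mathrm P(U\oplus\mathbb C)$ has exactly one fixed point.
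\item $G$ surjects onto $C_p\times C_\ell$ for distinct primes $p$ and $\ell$. Let $g$ and $h$ generate the two factors. Take the regular cover of $S^2$ branched over three points with monodromies $g$, $h$ and $(gh)^{-1}$. It is a connected oriented surface, and only the third branch point gives a fixed point.
\item $G$ surjects onto $\T\times C_2$. Let $\T=\mathrm{SO}(2)\leq\mathrm{SO}(3)$ act linearly on $\CP^2$ and let $C_2$ act by complex conjugation. The fixed set is $(\mathbb R\mathrm P^2)^{\mathrm{SO}(2)}$, which is a point.
\item $G$ surjects onto $C_{p^2}$ for some prime $p$. Then Theorem \ref{thm:example} applies.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $X$ be a single fixed point space of dimension $d$. Lemma \ref{lem:ptoral} with $H=G$ shows that $d$ is even. For $Z$ as in Proposition \ref{prop:reduction}, Proposition \ref{prop:cyclic} gives $d\geq\dim Z\geq8$. This proves (1).

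In the situation of (2), the group $G$ surjects onto $C_{p^2}$. Powers of the space in Theorem \ref{thm:example} realise the multiples of $8$. For $p\geq5$, Theorem \ref{thm:higher} realises the remaining even dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $X^G\simeq\ast$, and take $H$, $Z$ and $C$ as in Proposition \ref{prop:reduction}. Let $L\leq G$ be the preimage of $C$. Then $Z^C$ is a union of components of $X^L$. One of them has dimension $0$, and by Proposition \ref{prop:cyclic} another has dimension at least $4$. So (1) fails.

By Example \ref{ex:sensitive}, the theory $\KU_p$ is $G/H$--sensitive. By Proposition \ref{prop:sensitive}, the summand $Z$ of $X^H$ is therefore not $\KU_p$--orientable, and (2) fails. The same two results, applied to $G$, $X$ and $E_n$, show that (3) fails.
\end{proof}

We close with a consequence for pulling back fixed points. Each example in the proof of Theorem \ref{thm:A} is a smooth manifold near its fixed point $o$. Collapsing the complement of a disc gives a $G$--map $X\to S^{T_oX}$ of degree one, whose effect on fixed points is $\ast\to S^0$. This is not injective on cohomology. Hence the Bredon--Browder injection \cite[Thm.~F]{HKK24} extends to no finite group which is not elementary abelian, even for maps between $G$--Poincar\'e spaces. In particular, the smoothness of the source in Browder's theorem \cite{Bro87} cannot be weakened to equivariant Poincar\'e duality.

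\begin{thebibliography}{BHKK25}
\bibitem[Ada63]{Ada63} J.~F. Adams, \textit{On the groups $J(X)$ I}, Topology 2 (1963), 181--195.
\bibitem[AB68]{AB68} M.~F. Atiyah and R.~Bott, \textit{A Lefschetz fixed point formula for elliptic complexes II}, Ann. of Math. 88 (1968), 451--491.
\bibitem[Bak75]{Bak75} A.~Bak, \textit{Odd dimension surgery groups of odd torsion groups vanish}, Topology 14 (1975), 367--374.
\bibitem[BHKK25]{BHKK25} A.~Bianchi, K.~Hilman, D.~Kirstein and C.~Kremer, \textit{Poincar\'e duality pairs of $\infty$--categories}, arXiv:2510.20646.
\bibitem[Bre73]{Bre73} G.~E. Bredon, \textit{Fixed point sets of actions on Poincar\'e duality spaces}, Topology 12 (1973), 159--175.
\bibitem[Bro87]{Bro87} W.~Browder, \textit{Pulling back fixed points}, Invent. Math. 87 (1987), 331--342.
\bibitem[CS72]{CS72} T.~Chang and T.~Skjelbred, \textit{Group actions on Poincar\'e duality spaces}, Bull. Amer. Math. Soc. 78 (1972), 1024--1026.
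\bibitem[CF64]{CF64} P.~E. Conner and E.~E. Floyd, \textit{Differentiable periodic maps}, Springer, 1964.
\bibitem[CF66]{CF66} P.~E. Conner and E.~E. Floyd, \textit{Maps of odd period}, Ann. of Math. 84 (1966), 132--156.
\bibitem[tD87]{tD87} T.~tom Dieck, \textit{Transformation groups}, de Gruyter, 1987.
\bibitem[ES86]{ES86} J.~Ewing and R.~Stong, \textit{Group actions having one fixed point}, Math. Z. 191 (1986), 159--164.
\bibitem[FLM01]{FLM01} H.~Fausk, L.~G. Lewis and J.~P. May, \textit{The Picard group of equivariant stable homotopy theory}, Adv. Math. 163 (2001), 17--33.
\bibitem[HP06]{HP06} B.~Hanke and V.~Puppe, \textit{Equivariant Gysin maps and pulling back fixed points}, Trans. Amer. Math. Soc. 358 (2006), 687--702.
\bibitem[HKK24]{HKK24} K.~Hilman, D.~Kirstein and C.~Kremer, \textit{Parametrised Poincar\'e duality and equivariant fixed points methods}, arXiv:2405.17641.
\bibitem[HKK26]{HKK26} K.~Hilman, D.~Kirstein and C.~Kremer, \textit{Equivariant Poincar\'e duality for cyclic groups of prime order and the Nielsen realisation problem}, Trans. Amer. Math. Soc. Ser. B 13 (2026), 579--607.
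\bibitem[HKR00]{HKR00} M.~J. Hopkins, N.~J. Kuhn and D.~C. Ravenel, \textit{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. 13 (2000), 553--594.
\bibitem[Kre26]{Kre26} C.~Kremer, \textit{Characterisation of equivariant Poincar\'e duality spaces}, arXiv:2612.05708.
\bibitem[Sto68]{Sto68} R.~E. Stong, \textit{Notes on cobordism theory}, Princeton University Press, 1968.
\bibitem[Wal67]{Wal67} C.~T.~C. Wall, \textit{Poincar\'e complexes I}, Ann. of Math. 86 (1967), 213--245.
\bibitem[Wal70]{Wal70} C.~T.~C. Wall, \textit{Surgery on compact manifolds}, Academic Press, 1970.
\end{thebibliography}

\end{document}
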